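\documentclass[twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Lk}{\mathrm{Lk}}

\begin{document}

\title{Nonsupersymmetric mirror symmetry as an exact identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broken ${\cal N}=2$ mirror symmetry is believed to relate a three-dimensional $U(1)$ Chern-Simons theory with one scalar and one fermion to a Wilson-Fisher scalar and a free Dirac fermion. We derive a regularized form of this duality without assuming mirror symmetry. The gauge field lives in the continuum and the matter hops on a network of curves. The two partition functions are then equal at every value of the Maxwell coupling $g$, and the dual contains a massive vector that decouples as $g\to\infty$. In this limit we prove that a cubic network has the four expected phases and locate its Dirac lines exactly. The gaugino appears as a composite, and the free chiral multiplet as a limiting case. Corrections at large finite $g$ are small and perturbatively irrelevant.
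\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Most dualities of three-dimensional field theory are accepted because they pass tests, or because they follow from another duality that does. Kachru, Mulligan, Torroba and Wang (KMTW) gave an example of the second kind \cite{KMTW,KMTW0}. They broke supersymmetry in the mirror pair formed by a free chiral multiplet (theory A) and ${\cal N}=2$ SQED with one flavor (theory B). They found four phases and read off a duality from each phase boundary, including the bosonization dualities of \cite{Aharony,KarchTong,SSWW}. The argument assumes mirror symmetry, and it fixes the effective masses of theory B largely by matching to theory A. Nonabelian dualities with both scalars and fermions were later conjectured in \cite{Benini,Jensen}.

A derivation from a regulated path integral needs neither input. Such derivations exist for the individual bosonization dualities \cite{CSWR,MAM,ChenZimet,SCR}. The lattice construction of \cite{CSWR,SCR} obtains the Chern-Simons (CS) term from a heavy fermion, whose level is fixed by a perturbative argument. As stressed in \cite{SCR}, the exact map is lost once a Maxwell term is added. A second approach goes back to Polyakov, who saw that a CS field supplies a scalar worldline with the spin factor of a fermion \cite{Polyakov}. Ferreiros and Fradkin combined this with a Maxwell regulator and the repulsion between worldlines. At infinite coupling they found a Dirac fermion with undetermined short-range interactions \cite{FF} (see also \cite{GF,Turker}). We know of no exact derivation of the two-species duality of KMTW.

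Here we make Polyakov's mechanism exact and use it to derive that duality. As in lattice flux attachment \cite{Fradkin}, we impose a hard core on the matter, but we leave the gauge field in the continuum. The result is an identity, Eq.~\eqref{main}, that holds for every gauge coupling and for arbitrary masses and Yukawa couplings. At infinite coupling we then establish the four phases of KMTW as properties of the gauge theory itself. No heavy regulator fermion is needed, the scalars on both sides have positive hopping amplitudes, and the dual fermion is exactly free.

The identity and the existence of the four phases are proved. Statements about universality classes use the ordinary renormalization group, and we indicate where they enter.

\section{An exact mirror pair}\label{sec:pair}

We work on Euclidean $\mathbb R^3$ with smooth, compactly supported backgrounds $A_J$ and $A_R$. We write $AdB=A\cdot\nabla\times B$, and level $k$ means a weight $\exp(\frac{ik}{4\pi}\int AdA)$. Theory B contains a scalar $u$ and a fermion $\psi$, and theory A contains a scalar $v$ and a fermion $\Psi$. Their charges are\footnote{Our $u$ and $\psi$ are the charge conjugates of those in \cite{KMTW}. The level $1/2$ used there is our level $1$ together with $-1/2$ from the doublers of $\psi$.}
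\begin{equation}
\begin{tabular}{c|cc|cc}
 & $u$ & $\psi$ & $\Psi$ & $v$\\ \hline
$U(1)_a$ & 1 & 1 & 0 & 0\\
$U(1)_J$ & 0 & 0 & 1 & 1\\
$U(1)_R$ & 0 & 1 & 0 & 1
\end{tabular}
\end{equation}
Theory B has a gauge field $a$, and theory A has a massive vector $b$:
\begin{align}
S_a&=\int \frac{1}{2g^2}(\nabla\times a)^2-\frac{i}{4\pi}\,ada,\\
S_b&=\int \frac{g^2}{8\pi^2}\,b^2+\frac{i}{4\pi}\,bdb .
\end{align}
Both describe a particle of mass $m=g^2/2\pi$ \cite{TPN,DJ}. We denote the normalized Gaussian averages by $\langle\cdot\rangle_a$ and $\langle\cdot\rangle_b$.

The matter lives on a finite network $\Gamma$ made of cores and wires. The \emph{cores} are disjoint oriented segments with unit tangents $n_i$. A \emph{wire} $w:i\to j$ is a simple curve that continues the head of core $i$ smoothly into the tail of core $j$ and meets no core elsewhere. Two wires may touch only if they start at the same core or end at the same core.

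Each core carries variables $\phi_i,\bar\phi_i$ with $\phi_i^2=\bar\phi_i^2=0$. They commute on a bosonic core and anticommute on a fermionic one. The average $\langle\cdot\rangle_0$ factorizes over cores, with $\langle1\rangle_0=\langle\phi_i\bar\phi_i\rangle_0=1$ and $\langle\phi_i\rangle_0=\langle\bar\phi_i\rangle_0=0$. Given amplitudes $t_w$, the matter partition function is
\begin{equation}
Z_\Gamma[a]=\Big\langle\exp\sum_{w:i\to j}\bar\phi_j\,t_w\,e^{i\int_w a}\,\phi_i\Big\rangle_0 ,
\end{equation}
where the line integral runs over core $i$ and the wire. For fermions this is the usual determinant $\det(1-t)$, and for bosons it is the permanent of $1+t$.

The amplitudes may depend on $A_R$ and on any gauge-neutral fields, which are integrated over afterwards. A wire between cores of opposite statistics has a Grassmann-odd amplitude. The couplings to the vector multiplet scalar and to the gaugino in \cite{KMTW} are thus allowed.

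Expanding the exponential gives a finite sum,
\begin{equation}\label{cycles}
Z_\Gamma[a]=\sum_C\prod_{\gamma\in C}\Big(\pm\prod_{w\in\gamma}t_w\Big)e^{i\oint_\gamma a}.
\end{equation}
Here $C$ runs over sets of directed cycles that use no core twice. The amplitudes are ordered along $\gamma$ starting from any of its cores, and the sign is negative if that core is fermionic. Our conditions on $\Gamma$ ensure that every $C$ consists of disjoint, smooth, simple closed curves.

To define the mirror, choose for each core a unit spinor with $\sigma\cdot n_i|n_i\rangle=|n_i\rangle$. Carry it along $w$ so that it stays aligned with the tangent and obeys $\langle z|\dot z\rangle=0$. It arrives as $\tau_w|n_j\rangle$, where $\tau_w$ is a phase. The mirror network $\Gamma^*$ has the same curves as $\Gamma$, the opposite statistics on every core, and amplitudes $\tau_wt_w$. Thus $u$ becomes $\Psi$ and $\psi$ becomes $v$.

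In both theories we smear line integrals with a nonnegative radial function of radius $\epsilon$ and then take $\epsilon\to0$. The only divergence is a real self-energy proportional to the length of each wire. It is removed by the same positive rescaling of $t_w$ on both sides (see Sec.~\ref{sec:B}).

Our main result is that, \emph{for every network, all amplitudes, all backgrounds and every $g>0$,}
\begin{widetext}
\begin{equation}\label{main}
Z_B\equiv\Big\langle Z_\Gamma[a]\;e^{-\frac{i}{2\pi}\int a\,dA_J}\Big\rangle_a
=\Big\langle Z_{\Gamma^*}[b+A_J]\;e^{-\frac{i}{2\pi}\int b\,dA_J-\frac{i}{4\pi}\int A_JdA_J}\Big\rangle_b\equiv Z_A .
\end{equation}
\end{widetext}

We prove this term by term in \eqref{cycles}. Let $J$ be the conserved current of $C$ and set $j=J-\nabla\times A_J/2\pi$. On transverse fields write $h$ for the curl operator, so that $h^2=-\nabla^2$. The propagator of $a$ splits as
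\begin{equation}\label{split}
\Big(\frac{h^2}{g^2}-\frac{ih}{2\pi}\Big)^{-1}=\frac{2\pi i}{h}+\mc K,\qquad
\mc K=\frac{2\pi}{m+ih},
\end{equation}
and $\mc K$ is the propagator of $b$. Therefore
\begin{equation}
\big\langle e^{i\int j\cdot a}\big\rangle_a=e^{-i\pi\int j\cdot h^{-1}j}\,\big\langle e^{i\int j\cdot b}\big\rangle_b .
\end{equation}
The exponent of the first factor is
\begin{equation}
-i\pi\int J\cdot h^{-1}J+i\int J\cdot A_J-\frac{i}{4\pi}\int A_JdA_J .
\end{equation}
Its last two terms reproduce the remaining dependence of $Z_A$ on $A_J$.

The first term is Gauss's integral,
\begin{align}
\int J\cdot h^{-1}J&=\frac1{4\pi}\oint\!\!\oint\frac{(dx\times dy)\cdot(x-y)}{|x-y|^3}\nonumber\\
&=\sum_\gamma\Wr(\gamma)+2\sum_{\gamma<\gamma'}\Lk(\gamma,\gamma'),
\end{align}
where $\Wr$ is the writhe. The integrand is bounded on disjoint smooth simple curves. By Newton's shell theorem, smearing multiplies it by a number in $[0,1]$ that equals $1$ for $|x-y|>2\epsilon$, so the limit $\epsilon\to0$ may be taken under the integral. The linking numbers are integers and drop out of the exponential.

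For the writhe we use Fuller's theorem \cite{Fuller,AKT}. If the unit tangent of a smooth simple closed curve encloses the signed area $\Omega$ on the sphere, then $1+\Wr=\Omega/2\pi$ modulo $2$. A spinor transported along the curve acquires the Berry phase $e^{-i\Omega/2}$. Hence
\begin{equation}\label{fuller}
e^{-i\pi\Wr(\gamma)}=-\prod_{w\in\gamma}\tau_w .
\end{equation}
The minus sign reverses the statistics in \eqref{cycles}, and the phases turn $t_w$ into $\tau_wt_w$. This proves \eqref{main}.

Since the equality holds for each $C$, any interaction that depends only on which cores and wires are occupied may be added to both sides. The extra massive field at finite $g$ parallels the all-scale mirror symmetry of \cite{KS}.

\section{Spectrum and phases of theory A}\label{sec:A}

We now choose a network of unit lattice spacing. Let $N$ be a multiple of $24$. Near each site $x\in\mathbb Z^3$ place $N$ cores for $u$ and $N$ for $\psi$, labeled by $\alpha$. In each species, $N/8$ of the tangents $n_\alpha$ point along each of the eight body diagonals. For each of the six lattice directions $e$, a wire joins every core $(x,\alpha)$ to every core $(x+e,\alpha')$ of the same species.

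We take the wires to be untwisted: $\tau_w$ is the phase obtained by turning the tangent from $n_\alpha$ to $e$ and then to $n_{\alpha'}$ along shortest arcs. Transport along such an arc is projection followed by normalization, so
\begin{equation}\label{tau}
\tau_w=f_e(\alpha')\overline{f_e(\alpha)},\qquad
f_e(\alpha)=\frac{\langle n_\alpha|e\rangle}{|\langle n_\alpha|e\rangle|}.
\end{equation}
Such a network exists. Curves in general position are disjoint, and any $\tau_w$ can be adjusted by inserting a small coil whose tangent encloses the required area. In the same way, return wires close a box of even side $L$ into a periodic lattice.

The renormalized amplitudes are
\begin{equation}\label{amps}
\begin{tabular}{cl|cl}
$u$: & $\kappa_u/N$ & $\Psi$: & $\kappa_u\tau_w/N$\\
$\psi$: & $\kappa_\psi\bar\tau_w/N$ & $v$: & $\kappa_\psi/N$
\end{tabular}
\end{equation}
with $\kappa_u,\kappa_\psi\ge0$. We omit the neutral fields, which are auxiliary at $g=\infty$ in \cite{KMTW}. In this section we also set $b=0$, which will be justified as the limit $g\to\infty$. The two species then decouple.

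We let the line integral of a background depend only on the lattice link. For slowly varying fields this drops only couplings to the field strength, which cannot change a quantized Hall response.

Consider first $\Psi$, and write $\kappa=\kappa_u$. Its hopping matrix at momentum $k$ is $\kappa FTF^\dagger/N$. Here $F$ is the $N\times6$ matrix with columns $f_e$, and $T={\rm diag}(e^{-ik\cdot e})$. The determinant is therefore $\det(1-\kappa TX)$ with $X=F^\dagger F/N$.

The entry $X_{e'e}$ is the average over $n_\alpha$ of the phase of $\langle e'|n_\alpha\rangle\langle n_\alpha|e\rangle$. It equals $1$ for $e'=e$. It vanishes for $e'=-e$, because a rotation of $n_\alpha$ by $\pi$ about $e$ reverses that phase. For $e'\perp e$ we use
\begin{equation}
4\langle e'|n\rangle\langle n|e\rangle\langle e|e'\rangle=1+n\cdot(e+e')+i\,e'\cdot(n\times e).
\end{equation}
On the eight diagonals its argument is $\pm\pi/12$, $\pm\pi/6$ (twice each) and $\pm7\pi/12$. The average phase is $(1/\sqrt2+\sqrt3)/4$, while $|\langle e'|e\rangle|=1/\sqrt2$. Thus
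\begin{equation}
X_{e'e}=(1-\beta)\delta_{e'e}+\beta\langle e'|e\rangle,\qquad\beta=\frac{1+\sqrt6}{4}.
\end{equation}

The second term has rank two. With $\rho=\kappa(1-\beta)$ and $d_\mu=1-2\rho\cos k_\mu+\rho^2$, we obtain
\begin{gather}
\det(1-\kappa TX)=d_1d_2d_3\,\det D(k),\nonumber\\
D(k)=1-\kappa\beta\sum_\mu\frac{\cos k_\mu-\rho-i\sigma_\mu\sin k_\mu}{d_\mu}.\label{D}
\end{gather}
For $\rho<1$ the prefactor is positive. It involves only straight paths, so it has no bulk response to the background.

The matrix $D$ is a Wilson-Dirac operator. It can be singular only when each $k_\mu$ is $0$ or $\pi$. If $l$ components equal $\pi$, the mass there is
\begin{equation}
M_l=1-\kappa\beta\Big(\frac{3-l}{1-\rho}-\frac{l}{1+\rho}\Big).
\end{equation}
For $0<\kappa\le4/5$ we have $M_3>M_2>M_1>0.07$, while $M_0$ changes sign at
\begin{equation}
\kappa_*=\frac1{1+2\beta}=\frac{2}{3+\sqrt6}\approx0.367 .
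\end{equation}
At $\kappa_*$ there is a single isotropic Dirac cone, and elsewhere in this range $\Psi$ is gapped. Each of the eight points contributes $-\frac12(-1)^l\,{\rm sgn}\,M_l$ to the CS level \cite{GJK}. The total is $0$ for $\kappa<\kappa_*$ and $+1$ for $\kappa_*<\kappa\le4/5$.

We turn to $v$, and now write $\kappa=\kappa_\psi$. In terms of $\Phi_x=N^{-1/2}\sum_\alpha v_{x\alpha}$,
\begin{gather}
Z_v=\Big\langle\exp\Big(\kappa\sum_{x,e}\bar\Phi_{x+e}\Phi_x\Big)\Big\rangle_0,\nonumber\\
\langle\Phi^n\bar\Phi^{n'}\rangle_0=\delta_{nn'}\,\omega_n,\qquad\omega_n=\frac{n!\,N!}{(N-n)!\,N^n},
\end{gather}
with $\omega_n=0$ for $n>N$. This is an $O(2)$ loop gas with positive weights. Reversing all loops shows that $Z_v$ is real in any background, so it generates no CS term.

Let $G(x-y)=\langle\Phi_x\bar\Phi_y\rangle\ge0$. It is a sum over an open path, with closed loops on the remaining cores. The closed loops contribute at most $Z_v$. Summing over core labels then bounds $G$ by a sum over lattice walks,
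\begin{equation}\label{decay}
G(x)\le\frac{(6\kappa)^{|x|}}{1-6\kappa}\qquad(\kappa<1/6).
\end{equation}

For larger $\kappa$ we prove long-range order by the infrared bound of \cite{FSS}. Its use for nilpotent spins and loop models, and the use of a nearest-neighbor sum rule, follow \cite{SS,Taggi,QT,KTW}.

Write $\Phi=(\varphi_1+i\varphi_2)/\sqrt2$ and $\bar\Phi=(\varphi_1-i\varphi_2)/\sqrt2$. The average $\langle\cdot\rangle_0$ is real on real polynomials in $\varphi$. For a real function $s_x$, let $\chi=(\varphi_1-s,\varphi_2)$ and
\begin{equation}
Z(s)=\Big\langle e^{-\frac\kappa2\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2+3\kappa\sum_x\varphi_x^2}\Big\rangle_0 ,
\end{equation}
so that $Z(0)=Z_v$. Cut the torus into halves between lattice planes. Write the Gaussian on each cut bond as an average of $e^{ip\cdot\chi_x}e^{-ip\cdot\chi_y}$ over Gaussian $p$. The Cauchy-Schwarz inequality then gives $Z(s)^2\le Z(s^+)Z(s^-)$, where $s^\pm$ is $s$ on one half, reflected onto the other.

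Now $Z(s)$ is a polynomial times a Gaussian in the differences of $s$, so $|Z|$ has a maximum. Choose a maximizer with the fewest bonds on which $s$ varies. If there were such a bond, cutting through it would produce a maximizer with fewer. Hence $Z(s)\le Z(0)$. Expanding to second order in $s$ yields
\begin{equation}\label{IR}
\hat G(k)\le\frac1{\kappa\hat k^2}\quad(k\ne0),\qquad\hat k^2=2\sum_\mu(1-\cos k_\mu).
\end{equation}

We also need a lower bound. Let $n$ be the number of occupied cores at a site, and let $\mathbb E$ denote the average in the loop gas. Inserting $\Phi\bar\Phi$ replaces $\omega_n$ by $\omega_{n+1}$, so $G(0)=\mathbb E[(n+1)(1-n/N)]$. Counting the occupied wires that leave the site gives $\mathbb E[n]=6\kappa G(e)$. The function $(n+1)(1-n/N)+n/6\kappa$ is concave, so its minimum is at $n=0$ or $n=N$. Therefore
\begin{equation}
G(0)+G(e)\ge\min(1,N/6\kappa).
\end{equation}
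The left side equals $L^{-3}\sum_k(2-\hat k^2/6)\hat G(k)$, and the weight $2-\hat k^2/6$ is nonnegative. Applying \eqref{IR} to all terms with $k\neq0$ gives
\begin{equation}\label{LRO}
\liminf_{L\to\infty}\frac1{L^3}\sum_xG(x)\ge\frac{\min(6\kappa,N)-(12W-1)}{12\kappa}.
\end{equation}
Here $W=\int\frac{d^3k}{(2\pi)^3}\hat k^{-2}=0.25273\ldots$ is Watson's integral \cite{Watson}. Since $12W-1<2.04$, there is long-range order for all $\kappa\ge0.34$.

The parameter $N$ controls the self-interaction of $v$. The single-site generating function is
\begin{equation}
\langle e^{\bar\zeta\Phi+\zeta\bar\Phi}\rangle_0=(1+|\zeta|^2/N)^N=e^{|\zeta|^2-|\zeta|^4/2N+\cdots}.
\end{equation}
The leading interaction is thus a repulsive $|v|^4/2N$, which plays the role of the stabilizing quartic term of KMTW. By the usual universality of $|v|^4$ theory, which we do not prove, the ordering transition is of Wilson-Fisher type.

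As $N\to\infty$, $\omega_n$ increases to $n!$. By dominated convergence, $Z_v$ tends for $\kappa<1/6$ to the partition function of a free lattice scalar, which becomes massless at $\kappa=1/6$. In this limit the point $(\kappa_u,\kappa_\psi)=(\kappa_*,1/6)$ describes the free chiral multiplet.

\section{Gauge coupling and phases of theory B}\label{sec:B}

The results above also identify the matter of theory B. By \eqref{amps}, $u$ without gauge fluctuations is the same $O(2)$ model as $v$. Likewise $\psi$ is the complex conjugate of the lattice fermion \eqref{D}. It has a single Dirac cone, across which the level of $a$ drops from $1$ to $0$. For smooth $a$, these are the charged fields and levels of KMTW.

To find the effect of gauge fluctuations, we integrate out $b$ in \eqref{main}. At $A_J=0$ each configuration acquires the factor $\exp(-\frac12\int J\cdot\mc KJ)$. On conserved currents,
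$\mc K=(g^2-2\pi ih)/(m^2-\nabla^2)$. Two pieces $p,q$ of the network (cores or wires) therefore interact through
\begin{align}
\mc K(p,q)=\int_p\!\int_q\frac{e^{-mr}}{4\pi r}\Big[&g^2\,dx\cdot dy-2\pi i\,(1+mr)\nonumber\\
&\times\frac{(dx\times dy)\cdot(x-y)}{r^2}\Big],
\end{align}
where $r=|x-y|$.

An occupied wire $w:i\to j$ always comes with both of its cores, and each occupied core starts exactly one occupied wire. The terms involving one piece, or two adjacent pieces, can thus be collected into self-energies
\begin{equation}
\Sigma_w=\tfrac12\mc K(w,w)+\tfrac12\mc K(i,i)+\mc K(w,i)+\mc K(w,j).
\end{equation}
This gives
\begin{equation}\label{pair}
e^{-\frac12\int J\cdot\mc KJ}=\prod_{w\in C}e^{-\Sigma_w}\;\exp\Big(-\sum_{\{p,q\}}\mc K(p,q)\Big),
\end{equation}
where the sum is over nonadjacent pairs of occupied pieces.

The real part of $\Sigma_w$ contains the logarithmic divergence in $\epsilon$. We cancel it by taking the bare amplitudes to be \eqref{amps} times $e^{{\rm Re}\,\Sigma_w}$, which is a mass renormalization. The imaginary part is a bounded Gauss integrand cut off at $r\sim1/m$, so it is $O(g^{-2})$.

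The remaining pairs are disjoint compact curves. On a periodic network their distance $r_{pq}$ is at least some $\delta>0$. For $g^2\ge1$ in lattice units,
\begin{equation}
|\mc K(p,q)|\le{\rm const}\times g^2e^{-mr_{pq}}\le{\rm const}\times g^2e^{-m\delta}.
\end{equation}
Finally, $A_J$ couples to $b$ only through its field strength, and $\mc K$ is $O(g^{-2})$ on smooth fields. We conclude that in any finite box
\begin{equation}\label{fact}
\lim_{g\to\infty}Z_B=e^{-\frac i{4\pi}\int A_JdA_J}\,Z_\Psi[A_J]\,Z_v[A_J+A_R].
\end{equation}

Combining \eqref{fact} with Sec.~\ref{sec:A} gives the phases of the gauge theory. In the table, $k_J$ is the CS level of $A_J$, and order refers to the field $v$, which couples to $A_J+A_R$.
\begin{equation}\label{phases}
\begin{tabular}{c|cc|cc}
 & $\kappa_u$ & $\kappa_\psi$ & $k_J$ & order\\ \hline
I & $[0,\kappa_*)$ & $<1/6$ & $-1$ & no\\
II & $(\kappa_*,4/5]$ & $<1/6$ & $0$ & no\\
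III & $(\kappa_*,4/5]$ & $\ge0.34$ & $0$ & yes\\
IV & $[0,\kappa_*)$ & $\ge0.34$ & $-1$ & yes
\end{tabular}
\end{equation}
These are the four responses of KMTW, with the same labels. The Dirac line lies at $\kappa_u=\kappa_*$ for every $\kappa_\psi$. Order sets in between $\kappa_\psi=1/6$ and $0.34$, independently of $\kappa_u$. The vanishing of $k_J$ in the Higgs phase II checks the signs in \eqref{fuller} and \eqref{D}.

At finite $g$ the decoupling can be kept exact by a counterterm. One multiplies the weight of theory B by the inverse of the last factor in \eqref{pair} and by the phases $e^{i{\rm Im}\,\Sigma_w}$. Then \eqref{fact} holds without the limit, up to couplings to $\nabla\times A_J$. The counterterm decays exponentially with distance and is small at large $g$.

Without the counterterm we have a weak, short-range perturbation of \eqref{fact}, whose effect is limited by symmetry. We may draw the network to be invariant under the group generated by translations in $2\mathbb Z^3$, the twelve tetrahedral rotations, and the inversion $x\to(1,1,1)-x$.\footnote{Label the cores at a site by the $24$ linear parts $R$ of this group, each taken $N/24$ times, with tangents $R(1,1,1)/\sqrt3$. The group then acts freely on the labels of cores and wires, and it respects \eqref{tau}. No nontrivial element fixes a plane, so a curve in general position is disjoint from its images. It suffices to draw one core or wire in each orbit.} Elements that reverse orientation send each weight to its complex conjugate.

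The rest of this section uses the perturbative renormalization group. Vectors and traceless rank-two tensors contain no tetrahedral singlet, so chemical potentials and velocity anisotropies are forbidden. The only relevant operators that preserve $U(1)_J\times U(1)_R$ are $\bar\Psi\Psi$ and $|v|^2$, and the inversion makes their coefficients real. They shift the critical values of $\kappa_u$ and $\kappa_\psi$.

All other interactions are irrelevant. Four-fermion terms and products of currents have dimension $4$. At the multicritical point $|v|^2\bar\Psi\Psi$ has dimension $3.51$, using $\Delta_{|v|^2}=1.51$ \cite{O2}. In the ordered phases, the derivative coupling of the Goldstone boson to the fermion current has dimension $7/2$. The four phases, the four critical lines and their decoupled meeting point therefore persist at large finite $g$.

\section{Dualities and consequences}\label{sec:dual}

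Removing one species from \eqref{fact} gives, as $g\to\infty$,
\begin{align}
\big\langle Z_u[a]\,e^{-\frac i{2\pi}\int adA_J}\big\rangle_a&\to e^{-\frac i{4\pi}\int A_JdA_J}Z_\Psi[A_J],\label{d1}\\
\big\langle Z_\psi[a+A_R]\,e^{-\frac i{2\pi}\int adA_J}\big\rangle_a&\to e^{-\frac i{4\pi}\int A_JdA_J}\nonumber\\
&\qquad\times Z_v[A_J+A_R].\label{d2}
\end{align}
Equation \eqref{d1} equates scalar QED at level $1$ with a free Dirac fermion, and describes the I/II boundary. Equation \eqref{d2} equates fermionic QED at level $1/2$ with the $O(2)$ model, and describes the IV/I boundary. Equation \eqref{main} extends both to every value of the Maxwell coupling.

The II/III boundary is the $O(2)$ transition with no Hall response. KMTW describe it by the particle-vortex duality of \cite{Peskin,DH}. We obtain it here as a transition of the full gauge theory, without eliminating $\psi$.

The operator map follows from \eqref{main} by adding a probe wire $w:i\to j$ and differentiating with respect to its amplitude:
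\begin{equation}
\bar u_j\,e^{i\int_wa}\,u_i\ \leftrightarrow\ \tau_w\,\bar\Psi_j\,e^{i\int_w(b+A_J)}\,\Psi_i .
\end{equation}
The same holds for $\psi$ and $v$. At $g=\infty$ the route of the wire enters only through $\tau_w$ and the background. The Wilson line is then an invisible Dirac string, and its ends are the dressed monopoles $\Psi$ and $v$.

The III/IV boundary is described in \cite{KMTW} by a massless gaugino. Our cubic model has no elementary gaugino, but it generates one. Join a $u$ core $(x,\alpha)$ to all $\psi$ cores at $x$ by short probe wires, and define
\begin{equation}
\lambda_x=\frac1{\sqrt N}\sum_{\alpha'}\bar\tau_w\,\bar\psi_{x\alpha'}\,e^{i\int_wa}\,u_{x\alpha}\ \leftrightarrow\ \bar\Phi_x\Psi_{x\alpha}.
\end{equation}
This local operator has the quantum numbers of the gaugino, and the map agrees with the relation $\lambda\sim v^*\Psi$ inferred by KMTW. With $\bar\lambda$ defined by oppositely directed probes, at $g=\infty$
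\begin{equation}
\langle\lambda_x\bar\lambda_y\rangle=G(x-y)\,\langle\Psi_{x\alpha}\bar\Psi_{y\alpha}\rangle .
\end{equation}
On the III/IV boundary the second factor is a massless Dirac propagator, and the first has a nonzero spatial average by \eqref{LRO}.

This bears on a gap in the conjectures of \cite{Benini,Jensen}. One scalar and one fermion at level $1/2$, with no neutral fermion, saturate both flavor bounds. That case is excluded in \cite{Jensen} because the semiclassical phase diagrams disagree. Equation \eqref{phases} shows that at strong coupling the duality holds for our model, with the missing fermion supplied by a composite.

The same comparison marks the limits of the result. The identity \eqref{main} holds at weak coupling, but when $g^2$ is small in lattice units the dual is strongly interacting. We have not determined its critical behavior there, and the semiclassical analysis of \cite{Jensen} suggests that part of the phase diagram changes. The single Dirac cone is also a property of the untwisted network, since other values of $\tau_w$ give other band structures. Finally, although we recover the free chiral multiplet, we have not shown that continuum ${\cal N}=2$ SQED flows to it. Within the regime of strong bare coupling, the multicritical duality of KMTW follows from the path integral and requires no supersymmetric parent.

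\end{document}
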